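# A short proof that strata of quadratic differentials have one end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissy proved that every connected component of a stratum of unit-area quadratic differentials has exactly one end. We prove this by an elementary extremal argument that uses only period coordinates and the standard compactness criterion. The same argument applies to orbit closures of complex dimension at least three. For strata of dimension at least three, it also shows that the thin part carries the whole fundamental group.

## 1. Introduction

A *flat surface* is a compact connected Riemann surface with a nonzero quadratic differential having at most simple poles, together with a finite nonempty set $\Sigma$ of *singular points* containing all zeros and poles. In particular, a flat torus is given a marked point. A *stratum* is the moduli space of flat surfaces whose singular points have prescribed orders. Singular points are unlabelled. Squares of Abelian differentials are allowed, and everything below applies equally to strata of Abelian differentials.

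Let $\mathcal C$ be a connected component of a stratum and $\mathcal C_1$ its unit-area locus. The *thin part* $T_\varepsilon\subset\mathcal C_1$ is the open set of surfaces having a saddle connection of length less than $\varepsilon$.

**Theorem 1** (Boissy [2]). *For every $\varepsilon>0$, the set $T_\varepsilon$ is nonempty and connected. Consequently $\mathcal C_1$ has exactly one end.*

### Known proofs

Boissy proved the theorem in genus zero in [1] and in general in [2]. His general proof uses:

- zippered rectangles over generalized permutations;
- the correspondence between components of strata and extended Rauzy classes, due to Veech [15] and Boissy–Lanneau [4];
- the density of one-cylinder surfaces, due to Kontsevich–Zorich [10] and Lanneau [11].

Dozier and Grushevsky, in a paper with an appendix by Lee [6], gave a second proof for Abelian differentials and extended the result to meromorphic 1-forms. Their deduction in the holomorphic case is short, but it rests on the multi-scale compactification and on the classification of components of holomorphic and meromorphic strata [10, 3].

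Chen [5] gave another argument for two steps of that deduction, still using the compactification and the classification. He also treated differentials of infinite area, using the fact that their strata are affine varieties. The proofs in [5, 6] do not cover finite-area quadratic differentials that are not squares.

### What is new

The proof in Section 3 uses none of these tools, and it treats squares and non-squares together.

We colour each saddle connection by the component of $T_\varepsilon$ reached by shrinking it with $\mathrm{SL}_2(\mathbb R)$. If two colours occur on one surface, we normalize two differently coloured saddle connections to have holonomies $1$ and $i$. We then maximize the area and, subject to that, minimize the length of a third, independent saddle connection. A single linear deformation contradicts this choice.

The argument also gives the following extension, which I have not found in the literature.

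**Theorem 2.** *Let $\varepsilon>0$.*

1. *Let $\mathcal M$ be a $\mathrm{GL}_2^+(\mathbb R)$-orbit closure in a stratum of Abelian differentials, with $\dim_{\mathbb C}\mathcal M\ge3$. Then $\mathcal M\cap T_\varepsilon$ is connected, and the unit-area locus of $\mathcal M$ has exactly one end.*
2. *If $\dim_{\mathbb C}\mathcal C\ge 3$, the preimage of $T_\varepsilon$ in every connected orbifold cover of $\mathcal C_1$ is connected. Equivalently, $\pi_1^{\rm orb}(T_\varepsilon)\to\pi_1^{\rm orb}(\mathcal C_1)$ is onto.*

Two ingredients have precedents. Cross products of pairs of saddle connections are the "virtual triangle areas" that Smillie and Weiss [13], following Vorobets, used to characterize lattice surfaces. The last step is in the spirit of Gendron's use of the maximum principle for saddle connections [8].

## 2. Standard facts

The holonomy of a saddle connection $\gamma$ is a vector in $\mathbb C=\mathbb R^2$, defined up to sign. We write $|\gamma|$ for its length, and $|\alpha\wedge\beta|$ for the absolute value of the determinant of two holonomies. The group $\mathrm{GL}_2^+(\mathbb R)$ acts continuously on $\mathcal C$, and acts linearly on holonomies. In genus $g$, the dimension $d=\dim_{\mathbb C}\mathcal C$ is $2g+|\Sigma|-1$ for squares and $2g+|\Sigma|-2$ otherwise.

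We use three basic facts. For the first two, see [9, 12, 15].

**(F1) Period coordinates.** Near any surface $X$, the stratum has an orbifold chart that is an open subset of $\mathbb C^d$. Changes of chart are linear. Each saddle connection $\gamma$ of $X$ persists on nearby surfaces $z$, with holonomy $\pm\ell_\gamma(z)$, where $\ell_\gamma$ is a linear form with *real* coefficients. These forms span the dual of $\mathbb C^d$. The surface $X$ has a triangulation by saddle connections, and nearby surfaces are obtained by deforming its triangles.

**(F2) Compactness.** The sets $\mathcal C_1\setminus T_\varepsilon$ are compact, and every compact subset of $\mathcal C_1$ lies in one of them.

**(F3) Limits of saddle connections.** Let $X_n\to X$ in a chart, and let $\gamma_n$ be saddle connections of $X_n$ of bounded length. Along a subsequence, $\gamma_n$ converges to a chain of saddle connections $\gamma^1,\dots,\gamma^k$ of $X$, with
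$$\lim|\gamma_n|=\sum_j|\gamma^j|,\qquad \ell_{\gamma_n}=\sum_j\pm\ell_{\gamma^j}\quad\text{for large }n.$$
If $k=1$, then $\gamma_n$ is the continuation of $\gamma^1$ for large $n$.

To see (F3), identify $X_n$ with $X$ by maps that are affine on the triangles, and apply the Arzelà–Ascoli theorem. The limit path is straight away from $\Sigma$. It loses no length at $\Sigma$, since a straight segment in a cone of radius $r$ has length at most $2r$. Uniformly close paths with the same endpoints are homologous, which gives the identity of linear forms; for non-squares, apply this to lifts to the orienting double cover. Finally, two sufficiently close saddle connections with the same endpoints coincide, since there are no flat bigons.

## 3. Proof of Theorem 1

Fix $\varepsilon>0$. For a saddle connection $\gamma$ of $X\in\mathcal C_1$, put
$$G_\gamma=\{g\in \mathrm{SL}_2(\mathbb R): |g\gamma|<\varepsilon\}.$$
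This set is homeomorphic to the product of a punctured disc and a line. So $G_\gamma\cdot X$ is a nonempty connected subset of $T_\varepsilon$. In view of (F2), it only remains to prove that $T_\varepsilon$ is connected.

We assume $d\ge3$. The two strata of smaller dimension are treated at the end.

### Step 1. Colour the saddle connections

The *colour* of $\gamma$ is the component of $T_\varepsilon$ that contains $G_\gamma\cdot X$. On a surface of arbitrary area, define colours by rescaling to area one. Colours have three properties.

**(a)** *Colours are preserved by $\mathrm{GL}_2^+(\mathbb R)$.* Indeed, $G_{h\gamma}\cdot hX=G_\gamma\cdot X$ for $h\in\mathrm{SL}_2(\mathbb R)$.

**(b)** *The colour of $\gamma$ is unchanged by small deformations of $X$.* Indeed, a fixed $g\in G_\gamma$ remains in $G_\gamma$, and $gX$ remains in the same open component of $T_\varepsilon$.

**(c)** *If $\alpha$ and $\beta$ on $X$ have different colours, then $|\alpha\wedge\beta|\ge\varepsilon^2\operatorname{Area}(X)$.* Indeed, suppose that $X$ has area one and $|\alpha\wedge\beta|<\varepsilon^2$. Then some $g$ lies in $G_\alpha\cap G_\beta$: contract the two vectors if they are parallel, and otherwise make them orthogonal and of equal length. So their colours agree.

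It suffices to prove the following.

**Claim.** *On each surface, all saddle connections have the same colour.*

Given the Claim, colour is a function on $\mathcal C_1$. It is locally constant by (b), hence constant. Its value at $X\in T_\varepsilon$ is the component containing $X$, so $T_\varepsilon$ is connected.

Suppose from now on that the Claim is false.

### Step 2. Maximize the area

A *frame* is a triple $(X,\alpha,\beta)$, where $X\in\mathcal C$ has any area and $\alpha,\beta$ are saddle connections of different colours with holonomies $\pm1$ and $\pm i$.

By (a) and (c), any differently coloured pair $\alpha,\beta$ on a surface $X$ is carried by $\mathrm{GL}_2^+(\mathbb R)$ to a frame, of area $\operatorname{Area}(X)/|\alpha\wedge\beta|\le\varepsilon^{-2}$. So frames exist, and their areas have a finite supremum $A$. Every differently coloured pair therefore satisfies
$$|\alpha\wedge\beta|\ge \operatorname{Area}(X)/A .$$

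In a frame, **every saddle connection $\gamma$ differs in colour from $\alpha$ or from $\beta$**. Hence
$$|\gamma|\ \ge\ \max\bigl(|\gamma\wedge\alpha|,\,|\gamma\wedge\beta|\bigr)\ \ge\ \operatorname{Area}(X)/A. \tag{1}$$

Call a frame *maximal* if its area is $A$. Inequality (1) implies:

> $(*)$ Every sequence of frames $(X_n,\alpha_n,\beta_n)$ with areas tending to $A$ has a subsequence converging to a maximal frame.

Indeed, by (1) and (F2), a subsequence of $X_n$ converges to a surface $X$ of area $A$. Each saddle connection of $X$ persists on $X_n$ for large $n$, so it has length at least $1$ by (1). Since $\alpha_n$ and $\beta_n$ have length $1$, their limit chains in (F3) are single saddle connections $\alpha$ and $\beta$. These have holonomies $\pm1$ and $\pm i$, and their colours differ by (b). This proves $(*)$. In particular, maximal frames exist.

### Step 3. Shorten a third saddle connection

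Call a saddle connection $\gamma$ of a frame *free* if $\ell_\gamma$ is not a linear combination of $\ell_\alpha$ and $\ell_\beta$. Since $d\ge 3$, every frame has a free saddle connection, by (F1).

Among all free saddle connections of all maximal frames, there is a shortest one. To see this, take a minimizing sequence $\gamma_n$. By $(*)$ and (F3), we may assume that the frames converge to a maximal frame and that $\gamma_n$ converges to a chain $\gamma^1,\dots,\gamma^k$. Since $\ell_{\gamma_n}=\sum\pm\ell_{\gamma^j}$, some $\gamma^j$ is free, and $|\gamma^j|\le\lim|\gamma_n|$.

Let $\gamma$ be such a shortest free saddle connection, on the maximal frame $(X,\alpha,\beta)$. Let $z\in\mathbb C^d$ be the coordinates of $X$, and put $c=\ell_\gamma(z)$. Since $\gamma$ is free and the forms are real, there is $u\in\mathbb R^d$ with
$$\ell_\alpha(u)=\ell_\beta(u)=0,\qquad \ell_\gamma(u)=1 .$$
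For small real $t$ of either sign, let $X_t$ be the surface with coordinates $z-tcu$. The holonomies of $\alpha$ and $\beta$ do not change, so $(X_t,\alpha,\beta)$ is a frame by (b). The length of $\gamma$ on $X_t$ is $(1-t)|c|$.

Triangulate $X$ by saddle connections. On $X_t$, a triangle with sides $e,f$ has area
$$\tfrac12\,\bigl|\bigl(\ell_e(z)-t\,\ell_e(u)\,c\bigr)\wedge\bigl(\ell_f(z)-t\,\ell_f(u)\,c\bigr)\bigr| .$$
This is an affine function of $t$ near $0$, because $\ell_e(u)$ and $\ell_f(u)$ are real and $c\wedge c=0$. So $\operatorname{Area}(X_t)$ is affine near $0$. It has a maximum at $t=0$, so it is constant.

Thus, for small $t>0$, the frame $(X_t,\alpha,\beta)$ is maximal and has a free saddle connection shorter than $|c|$. This contradiction proves the Claim, and hence the theorem for $d\geq 3$.

### The two strata with $d\le2$

A differential in genus zero has at least four poles. A non-square in genus one has at least two poles and a zero. So the dimension formulas leave only two cases: the tori $\mathbb C/\Lambda$ with one marked point, and the pillowcases $(\mathbb C/\Lambda)/\pm1$ with four poles.

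Put the origin at an endpoint of a saddle connection $\gamma$. Then $\gamma$ is the image of $[0,v]$ in the first case and of $[0,v/2]$ in the second, where $v\in\Lambda$ is primitive. The group $\mathrm{SL}_2(\mathbb R)$ acts transitively on such pairs $(\Lambda,v)$ of given covolume, hence on pairs $(X,\gamma)$ with $X\in\mathcal C_1$. Therefore $T_\varepsilon=G_\gamma\cdot X$ for any one pair, and this set is connected. $\qquad\blacksquare$

## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

**(1)** We use the theorem of Eskin, Mirzakhani and Mohammadi [7], in the form given in [14, Theorem 1.1]. It states that $\mathcal M$ is the image of a proper $\mathrm{GL}_2^+(\mathbb R)$-equivariant immersion of a connected orbifold $\mathcal N$. In period coordinates, the immersion identifies charts of $\mathcal N$ with open subsets of complex linear subspaces defined over $\mathbb R$.

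Facts (F1) and (F3) hold on $\mathcal N$, with $d=\dim_{\mathbb C}\mathcal M$, by restricting the forms $\ell_\gamma$ to these subspaces. Fact (F2) holds by properness. So Steps 1–3 show that the thin part of $\mathcal N$ is nonempty and connected. Its image is $\mathcal M\cap T_\varepsilon$. Since $\mathcal M$ is closed, (F2) now shows that its unit-area locus has exactly one end.

**(2)** It suffices to treat the universal orbifold cover $\widetilde{\mathcal C}$ of $\mathcal C$, on which the universal covering group of $\mathrm{GL}_2^+(\mathbb R)$ acts.

Replace $G_\gamma$ by its preimage in the universal cover of $\mathrm{SL}_2(\mathbb R)$. This preimage is connected, because $G_\gamma$ is connected and contains a circle $\mathrm{SO}(2)g$, which generates $\pi_1(\mathrm{SL}_2(\mathbb R))$. Take as colours the components of the preimage of $T_\varepsilon$. Then Step 1 and inequality (1) hold unchanged.

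Deck transformations permute the colours. They therefore send frames to frames, preserving areas, lengths and freeness. By (F2) in $\mathcal C$, statement $(*)$ holds in $\widetilde{\mathcal C}$ after each frame in the sequence is moved by a suitable deck transformation. This is enough for the maximum in Step 2 and the minimum in Step 3 to be attained. The final deformation is local, and gives the same contradiction. $\qquad\blacksquare$

The dimension hypothesis is needed in both parts. A Teichmüller curve can have several cusps, and the space of unit-area pillowcases with labelled poles has three ends.
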